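\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbf A}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\hp}{\hat p}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\title{\textbf{Heat kernel and gradient estimates for degenerate chains of SDEs under a sharp Dini condition}}
\author{Claude}
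\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two-sided Gaussian bounds and gradient estimates for the density of a chain of $n$ differential equations of which only the first is driven by a Brownian motion. The drift may be unbounded, and its first component may have Kato singularities. In space we assume the critical H\"older regularity for weak uniqueness, improved by a Dini modulus. For every modulus which is not Dini, each of the two Gaussian bounds can fail. The gradient in the degenerate directions is estimated under a further condition, which is sharp in the same sense.
\end{abstract}

\section{Introduction}
\subsection{Statement of the problem}

Let $n\ge2$, $d_1\ge\dots\ge d_n\ge1$ and $N=\sum_i d_i$. We study the transition density of the chain
\begin{equation}\label{SDE}
\left\{\begin{aligned}
dX^1_t&=(F_1+b)(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\\
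dX^i_t&=F_i(t,X^{i-1}_t,\dots,X^n_t)\,dt,\qquad 2\le i\le n,
\end{aligned}\right.
\end{equation}
where $X^i_t\in\R^{d_i}$, $W$ is a $d_1$-dimensional Brownian motion and $\sigma$ is a square matrix. The field $F=(F_1,\dots,F_n)$ is continuous in space, while $b$ may be singular. Kinetic equations are the case $n=2$. We ask how much spatial regularity is needed for the density, and for its full gradient, to behave as in the linear model.

\medskip\noindent\textbf{The Gaussian case.}
If $\sigma=I$, $F_1=b=0$ and $F_i=x_{i-1}$, then $X$ is Gaussian and $X^i$ fluctuates by $\tau^{i-1/2}$ in time $\tau$. Accordingly we set
\[
\T_\tau=\operatorname{diag}\big(\tau^{i-\frac12}I_{d_i}\big),\quad |x|_\tau=|\T_\tau^{-1}x|,\quad |x|_\bd=\sum_i|x_i|^{\frac1{2i-1}},\quad Q=\sum_i(2i-1)d_i .
\]
An error of size $\ell^{2i-3}$ in $F_i$, acting for a time $\ell^2$, displaces $X^i$ by its natural scale $\ell^{2i-1}$. The critical H\"older exponent of $F_i$ in $x_j$, for $2\le i\le j$, is therefore $\frac{2i-3}{2j-1}$.

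\medskip\noindent\textbf{Available results.}
Delarue and Menozzi \cite{DM} proved two-sided bounds for the chain with Lipschitz drift. Pigato \cite{Pi} obtained derivative estimates for smooth coefficients. Chaudru de Raynal and Menozzi \cite{CM}, following \cite{C} for $n=2$, proved weak uniqueness above the critical exponents and gave counterexamples below them. Schauder estimates above these exponents are in \cite{CHM}.

The closest work is that of Chaudru de Raynal, Menozzi, Pesce and Zhang \cite{CMPZ}. For $n=2$, and strictly above the critical exponent $1/3$, they prove two-sided bounds and gradient estimates. They expect their results to extend to the whole chain. Later work has stayed with $n\le2$ and has roughened $b$. Ren and Zhang \cite{RZ} treat Kato drifts when $F_2=x_1$. Menozzi and Pagliarani \cite{MP} treat distributional drifts. Jabir, Kinzebulatov and Yue \cite{JKY} prove existence and conditional uniqueness for critical Morrey drifts. Under Dini-type conditions, Gaussian bounds are known in the non-degenerate case \cite{DKL}, and second derivative estimates are known for Kolmogorov operators with linear drift \cite{PRS}.

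\medskip\noindent\textbf{Objective and strategy.}
We treat chains of any length, at the critical exponents, and we determine exactly which moduli of continuity are admissible there.

We use the parametrix of \cite{DM}, frozen along Peano curves as in \cite{CM}. With a nonlinear drift, every convolution of two Gaussian kernels worsens the variance constant. For this reason \cite{DM,CMPZ,RZ} truncate the series and estimate the remainder by stochastic control, which requires each term to gain a power of time. A Dini modulus gives no such gain. Our main observation is that the loss disappears if a whole product of kernels is estimated at once (Lemma \ref{chain}), so that the series can be summed directly. Uniqueness is then obtained by the method of Bass and Perkins \cite{BP}, and $b$ is added perturbatively, as in \cite{Z,RZ}.

For the second derivatives we compare the semigroup with Gaussian ones on a geometric sequence of scales, in the spirit of \cite{Caf,W}. For the degenerate directions we take finite differences of the equation, as in partial Schauder theory \cite{DK}, and apply the true semigroup to the resulting source term.

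Section \ref{S2} contains the deterministic estimates. Sections \ref{S3}, \ref{S4} and \ref{S5} prove Theorems \ref{T1}, \ref{T2} and \ref{T3} respectively.

\subsection{Statement of main results}

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. It is \emph{Dini} if
\[
\Omega(r):=\int_0^r\frac{\omega(v)}v\,dv<\infty .
\]
Fix $T>0$. All coefficients are Borel on $[0,T]\times\R^N$. We write $a=\sigma\sigma^*$, $\nabla_i=\nabla_{x_i}$ and $\delta_hf(x)=f(x+h)-f(x)$. In the next two assumptions, $t\in[0,T]$ and $x,y$ are arbitrary points with $\ell:=|x-y|_\bd\le1$.
\begin{itemize}
\item[{\bf(H$^\omega_\sigma$)}] $\kappa^{-1}I\le a(t,x)\le\kappa I$ and $|a(t,x)-a(t,y)|\le\omega(\ell)$.
\item[{\bf(H$^\omega_F$)}] $|F(t,0)|\le\kappa$ and $|F_1(t,x)-F_1(t,y)|\le\omega(\ell)$. For $i\ge2$, the derivative $A_i:=\nabla_{i-1}F_i$ exists and takes values in a compact convex set $\cE_i$ of $d_i\times d_{i-1}$ matrices of rank $d_i$, and
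\begin{equation}\label{Taylor}
|F_i(t,x)-F_i(t,y)-A_i(t,y)(x-y)_{i-1}|\le\ell^{2i-3}\omega(\ell).
\end{equation}
\end{itemize}

An \emph{integral curve} is a solution of $\dot\theta_r=F(r,\theta_r)$ on $[0,T]$. The field $F$ is continuous in space and has linear growth (Lemma \ref{coef}). Hence the integral curves with $\theta_s=x$ form a nonempty compact set, upper semicontinuous in $(s,x)$. We fix a Borel selection $r\mapsto\theta_{r,s}(x)$; see \cite[Section 12.1]{SV}. No flow property is assumed. For $s<t$ put
\[
\rho(s,x;t,y)=|y-\theta_{t,s}(x)|_{t-s},\qquad \hp_\lambda(s,x;t,y)=(t-s)^{-Q/2}e^{-\rho(s,x;t,y)^2/\lambda}.
\]
By Lemma \ref{flow}, another selection only changes the constants below. With time integrals restricted to $[0,T]$, let
\[
\cK_\lambda(\delta)=\sup_{s,x}\int_s^{s+\delta}\!\!\!\int\frac{\hp_\lambda(s,x;r,z)}{\sqrt{r-s}}|b(r,z)|\,dz\,dr+\sup_{t,y}\int_{t-\delta}^t\!\int|b(r,z)|\frac{\hp_\lambda(r,z;t,y)}{\sqrt{t-r}}\,dz\,dr .
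\]
\begin{itemize}
\item[{\bf(H$_b$)}] $\lim_{\delta\to0}\cK_\lambda(\delta)=0$ for every $\lambda>0$.
\end{itemize}
By H\"older's inequality, {\bf(H$_b$)} holds for bounded $b$, and for $b\in L^q_tL^{p_1}_{x_1}\cdots L^{p_n}_{x_n}$ with $\frac2q+\sum_i\frac{(2i-1)d_i}{p_i}<1$. Weak solutions are required to satisfy $\int|b(r,X_r)|\,dr<\infty$ almost surely. Constants depend only on
\[
\Theta_T=\big(T,\kappa,\omega,(d_i),(\cE_i),(\cK_\lambda)_{\lambda>0}\big),
\]
and $\lesssim$ denotes an inequality up to such a constant. We always write $\tau=t-s$.

\begin{theorem}\label{T1}
Assume {\bf(H$^\omega_\sigma$)}, {\bf(H$^\omega_F$)} and {\bf(H$_b$)} with a Dini modulus $\omega$. For every $(s,x)$, equation \eqref{SDE} has a weak solution starting from $x$ at time $s$, unique in law. It has a density $p(s,x;t,y)$ which is continuous in $(x,y)$. There are $C,\lambda\ge1$ such that the following hold for $0\le s<t\le T$ and $x,x',y\in\R^N$.
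\begin{itemize}
\item[(i)] (Two-sided estimates)
$\ C^{-1}\hp_{1/\lambda}(s,x;t,y)\le p(s,x;t,y)\le C\hp_\lambda(s,x;t,y)$.
\item[(ii)] (Gradient estimate in $x_1$)
$\ |\nabla_1p(s,x;t,y)|\le C\tau^{-1/2}\hp_\lambda(s,x;t,y)$.
\item[(iii)] (H\"older estimate in $x$) For $k=0$ and $\eta\in(0,1]$,
\begin{equation}\label{Hol}
|\nabla_1^kp(s,x;t,y)-\nabla_1^kp(s,x';t,y)|\le C\frac{|x-x'|_\bd^\eta}{\tau^{(k+\eta)/2}}\big(\hp_\lambda(s,x;t,y)+\hp_\lambda(s,x';t,y)\big).
\end{equation}
If $b$ is bounded, this also holds for $k=1$ and $\eta\in(0,1)$, with $C$ depending in addition on $\eta$ and $\|b\|_\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
With $\omega(r)=Cr^\gamma$, the assumptions cover all the H\"older exponents $\beta_i^j>\frac{2i-3}{2j-1}$ of \cite{CM}. For $n=2$ we recover \cite[Theorem 1.1]{CMPZ}. Indeed, the first drift component there is the sum of a Lipschitz and a bounded field, and the mollified flow used there is equivalent to ours by \cite[Remark 1.3]{CMPZ}. Moduli such as $\omega(r)=|\log r|^{-1-\eps}$ near $0$ are now allowed.

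Condition {\bf(H$_b$)} is a version, along the flow, of the Kato condition in \cite{RZ}. The two-sided bounds of \cite{RZ} require a power $|b|^\gamma$, $\gamma>1$, to be in the Kato class. Uniqueness is proved there among solutions with absolutely continuous marginals, and the authors ask whether this restriction can be removed. Neither restriction is needed here. We do not cover the distributional or Morrey drifts of \cite{MP,JKY}.
\end{remark}

For the degenerate directions we introduce one more condition.
\begin{itemize}
\item[{\bf(G$^\omega$)}] For $2\le j\le n$ and every $h$ in the $j$-th block with $\ell:=|h|_\bd\le1$,
\[
|\delta_ha(t,x)|\le\ell^{2j-3}\omega(\ell),\qquad |\delta_hF_i(t,x)|\le\ell^{2j-3}\omega(\ell)\quad(1\le i\le j).
\]
\end{itemize}

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, let $b=0$. There are $C,\lambda$ such that the following hold. The derivatives below exist and are continuous in $x$.
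\begin{itemize}
\item[(i)] (Second order derivative estimate in $x_1$)
$\ |\nabla_1^2p(s,x;t,y)|\le C\tau^{-1}\hp_\lambda(s,x;t,y)$.
\item[(ii)] (Full gradient estimate) If {\bf(G$^\omega$)} also holds, then
\begin{equation}\label{grad}
|\nabla_jp(s,x;t,y)|\le C\tau^{\frac12-j}\hp_\lambda(s,x;t,y),\qquad 1\le j\le n .
\end{equation}
\end{itemize}
\end{theorem}

For $n=2$, \cite[Theorem 1.4]{CMPZ} obtains \eqref{grad} when the coefficients are $\frac{1+\gamma}3$-H\"older in $x_2$ and $\sigma$ is $\alpha$-H\"older in $x_1$ with $\alpha>\gamma\vee(1-\gamma)$. Here Dini continuity in $x_1$ suffices. The H\"older bounds on $\nabla_1^2p$ and $\nabla_2p$ stated in that theorem are not pursued.

The last result shows that no weaker modulus can replace the Dini one.

\begin{theorem}\label{T3}
Let $\omega$ be a modulus which is not Dini, and let $2\le j\le n$. Take all $d_k=1$, $\sigma=1$, $b=0$, and $F_k=x_{k-1}$ (with $x_0:=0$) except for the one component specified below. There is an increasing function $g$ with
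\[
|g(v+h)-g(v)|\le|h|^{\frac{2j-3}{2j-1}}\,\omega\big(|h|^{\frac1{2j-1}}\big),\qquad v,h\in\R,
\]
such that the following hold for $s=0$, every $t\in(0,T]$ and all constants $C,\lambda$.
\begin{itemize}
\item[(i)] If $F_j=x_{j-1}-g(x_j)$, then {\bf(H$^\omega_F$)} holds and \eqref{SDE} is strongly well posed, but the upper bound of Theorem \ref{T1}(i) fails.
\item[(ii)] If $F_j=x_{j-1}+g(x_j)$, then {\bf(H$^\omega_F$)} holds, but the lower bound fails for every choice of weak solutions.
\item[(iii)] If $F_i=x_{i-1}+g(x_j)$ for one $i<j$, then Theorem \ref{T1} applies and {\bf(G$^\omega$)} holds, but \eqref{grad} fails for this $j$.
\end{itemize}
\end{theorem}

\section{Preliminaries}\label{S2}

The Dini property is not used in this section. Replacing $\omega(r)$ by $\omega(r)+r$, we assume $\omega(r)\ge r$ until the end of Section \ref{S4}. We write $\omega_\tau=\omega(\sqrt\tau)$. Concavity gives $\omega(cr)\le c\,\omega(r)$ for $c\ge1$, as well as $\omega\le\Omega$ and $\sum_{k\ge0}\omega(c^kr)\le C_c\Omega(r)$ for $c\in(0,1)$.

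Let $B:\R^{d_1}\to\R^N$ be the inclusion of the first block. Let $\A(r,x)$ be the $N\times N$ matrix whose only nonzero blocks are the $A_i(r,x)$, in position $(i,i-1)$. Then $\T_\tau^{-1}\A\T_\tau=\tau^{-1}\A$. Omitting the time variable, set
\[
\bar\A(x,y)=\int_0^1\A(y+v(x-y))\,dv,\qquad \cR(x,y)=F(x)-F(y)-\A(y)(x-y).
\]

\subsection{Equivalence of measurable flows}

\begin{lemma}\label{coef}
For $\tau\in(0,T]$, $x,y\in\R^N$ and $\varrho=|x-y|_\tau$, uniformly in time,
\begin{gather}
|a(x)-a(y)|+|F_1(x)-F_1(y)|+|\A(x)-\A(y)|\lesssim\omega_\tau(1+\varrho),\label{c1}\\
|F(x)-F(y)-\bar\A(x,y)(x-y)|_\tau\lesssim\tau^{-1}\omega_\tau(1+\varrho),\label{c2}\\
|F(x)-F(y)|_\tau\lesssim\tau^{-1}(1+\varrho),\qquad|\cR(x,y)|_\tau\lesssim\tau^{-1}\omega_\tau(1+\varrho)^2.\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\ell=|x-y|_\bd\le1/2$ and $z=x+\ell^{2i-3}e$, where $e$ is a unit vector of block $i-1$. Applying \eqref{Taylor} to the pairs $(z,x)$, $(z,y)$ and $(x,y)$ gives $|(A_i(x)-A_i(y))(z-x)_{i-1}|\lesssim\ell^{2i-3}\omega(\ell)$. Thus $|\A(x)-\A(y)|\lesssim\omega(\ell)$. Together with \eqref{Taylor}, this proves \eqref{c1} and \eqref{c2} when $\ell\le\sqrt\tau\wedge\frac12$.

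In general, cut the segment $[y,x]$ into at most $C(1+\varrho)$ equal pieces of that size and add the estimates. The term $\bar\A(x,y)(x-y)$ is additive along the segment. Finally, \eqref{c3} follows from \eqref{c1} and \eqref{c2}.
\end{proof}

\begin{lemma}\label{flow}
There is $c_0$ such that any two integral curves satisfy, for $\tau\le T$ and $r,r'\in[0,T]$,
\begin{equation}\label{f1}
1+|\theta_r-\theta'_r|_\tau\le e^{c_0|r-r'|/\tau}\big(1+|\theta_{r'}-\theta'_{r'}|_\tau\big).
\end{equation}
Fix $(s,x)$ and $\tau$, and put $\psi(r,z)=e^{-c_0(r-s)/\tau}\big(1+|z-\theta_{r,s}(x)|_\tau\big)$. Then
\begin{equation}\label{f2}
\psi(r',z')\le\psi(r,z)+\sqrt{\tfrac{r'-r}\tau}\,\rho(r,z;r',z'),\qquad s\le r<r'\le s+\tau .
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{f1} follows from \eqref{c3} and Gronwall's lemma. For \eqref{f2}, apply it to $\theta_{\cdot,r}(z)$ and $\theta_{\cdot,s}(x)$, and use $|\cdot|_\tau\le\sqrt{\tau'/\tau}\,|\cdot|_{\tau'}$ for $\tau'\le\tau$.
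\end{proof}

In particular $1+\rho(s,x;t,y)\asymp1+|x-\theta_{s,t}(y)|_\tau$, so that
\begin{equation}\label{mass}
\int\hp_\lambda(s,x;t,y)\,dy\asymp1,\qquad\int\hp_\lambda(s,x;t,y)\,dx\asymp1,
\end{equation}
with constants depending also on $\lambda$. Moreover, up to increasing $\lambda$ and the multiplicative constant, $\hp_\lambda$ absorbs powers of $1+\rho$ and shifts of $x$ of bounded $|\cdot|_\tau$ norm. We use these facts freely.

\subsection{Products of Gaussian kernels}

Let $s=t_0<t_1<\dots<t_{m+1}=t$, $z_0=x$ and $z_{m+1}=y$. Write $\Delta_k=t_{k+1}-t_k$ and $\hp^{(k)}_\lambda=\hp_\lambda(t_k,z_k;t_{k+1},z_{k+1})$.

\begin{lemma}\label{chain}
For each $\lambda$ there are $\lambda'$ and $C$, independent of $m$, such that
\begin{equation}\label{ch1}
\int\prod_{k=0}^m\hp^{(k)}_\lambda\,dz_1\cdots dz_m\le C^{m+1}\hp_{\lambda'}(s,x;t,y).
\end{equation}
Moreover, for $\beta\in[0,\frac12]$, integrating also over the ordered times $t_1,\dots,t_m$,
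\begin{equation}\label{ch2}
\iint\frac{\hp^{(0)}_\lambda}{\Delta_0^\beta}\prod_{k=1}^m|b(t_k,z_k)|\frac{\hp^{(k)}_\lambda}{\sqrt{\Delta_k}}\le C^{m+1}\cK_{2\lambda}(\tau)^m\tau^{-\beta}\hp_{\lambda'}(s,x;t,y).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=\rho(s,x;t,y)$ and $\rho_k=\rho(t_k,z_k;t_{k+1},z_{k+1})$. Sum \eqref{f2} over $k$. Since $\sum_k\Delta_k=\tau$, the Cauchy--Schwarz inequality gives
\[
e^{-c_0}(1+\rho)\le1+\sum_k\sqrt{\Delta_k/\tau}\,\rho_k\le1+\Big(\sum_k\rho_k^2\Big)^{1/2}.
\]
Hence, with $\lambda'=4e^{2c_0}\lambda$,
\[
\prod_k\hp_\lambda^{(k)}\le e^{1/(2\lambda)}e^{-\rho^2/\lambda'}\prod_k\hp^{(k)}_{2\lambda}.
\]
Let $\Delta_l\ge\tau/(m+1)$ be a longest interval, and bound $\hp^{(l)}_{2\lambda}$ by $((m+1)/\tau)^{Q/2}$. Integrate in $z_l,\dots,z_1$ and in $z_{l+1},\dots,z_m$, in these orders, using \eqref{mass}. This proves \eqref{ch1}.

For \eqref{ch2}, use $\Delta_0^{-\beta}\le\tau^{1/2-\beta}\Delta_0^{-1/2}$ and split the time simplex according to $l$. Bound $\Delta_l^{-1/2}\hp_{2\lambda}^{(l)}$ by $((m+1)/\tau)^{(Q+1)/2}$ and integrate in $(t_k,z_k)$ in the same orders. Each of the $m$ integrations costs at most $\cK_{2\lambda}(\tau)$. Powers of $m+1$ are absorbed in $C^{m+1}$.
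\end{proof}

\subsection{Gram matrix and control problem}

The next lemma is essentially \cite[Proposition 3.4]{DM}.

\begin{lemma}\label{gram}
Let $(\A_u)_{u\in[0,1]}$ be measurable and subdiagonal, with blocks $A_i\in\cE_i$. Let $R$ be its resolvent, so that $\partial_uR_{u,v}=\A_uR_{u,v}$ and $R_{v,v}=I$. Then $K=\int_0^1R_{1,u}BB^*R_{1,u}^*\,du\ge cI$, where $c>0$ depends only on the sets $\cE_i$.
\end{lemma}

\begin{proof}
By convexity, the admissible paths $\A$ form a weakly compact subset of $L^2$. By the Arzel\`a--Ascoli theorem, weak convergence of $\A$ implies uniform convergence of $R$. It therefore suffices to show that each $K$ is invertible. If $K\xi=0$, then $\eta_u=R_{1,u}^*\xi$ satisfies $\eta^1\equiv0$ and $\dot\eta^{i-1}=-A_i^*\eta^i$. Each $A_i^*$ is injective, so $\eta\equiv0$ by induction, and $\xi=0$.
\end{proof}

\begin{proposition}\label{control}
For all $s<t$ and $x,y$ there is a solution of $\dot\phi_r=F(r,\phi_r)+B\varphi_r$ with $\phi_s=x$, $\phi_t=y$ and $\|\varphi\|_\infty\lesssim(1+\rho(s,x;t,y))/\sqrt\tau$.
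\end{proposition}

\begin{proof}
Let $\theta$ be an integral curve with $\theta_s=x$. Write $\phi_{s+\tau u}=\theta_{s+\tau u}+\T_\tau\chi_u$ and $\hat\varphi_u=\sqrt\tau\,\varphi_{s+\tau u}$. By \eqref{c2} the problem becomes
\[
\dot\chi_u=\A_u(\chi_u)\chi_u+e_u(\chi_u)+B\hat\varphi_u,\qquad\chi_0=0,\quad\chi_1=\bar y:=\T_\tau^{-1}(y-\theta_t).
\]
Here $\A_u(\cdot)$ and $e_u(\cdot)$ are continuous, $\A_u$ has blocks in the $\cE_i$, and $|e_u(z)|\lesssim\omega_\tau(1+|z|)$.

Given $\xi\in C([0,1];\R^N)$, let $R,K$ be associated with $\A_u(\xi_u)$. Let $\chi$ solve the linear equation with coefficients $\A_u(\xi_u)$ and $e_u(\xi_u)$, initial value $0$, and control
\[
\hat\varphi_u=B^*R_{1,u}^*K^{-1}\Big(\bar y-\int_0^1R_{1,v}e_v(\xi_v)\,dv\Big).
\]
Then $\chi_1=\bar y$. By Lemma \ref{gram},
\[
\|\hat\varphi\|_\infty+\|\chi\|_\infty+\|\dot\chi\|_\infty\le C|\bar y|+C\omega_\tau(1+\|\xi\|_\infty).
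\]
Choose $\tau_1$ with $C\omega_{\tau_1}\le1/2$. For $\tau\le\tau_1$, the map $\xi\mapsto\chi$ is continuous and compact, and it preserves the ball of radius $2C|\bar y|+1$. Schauder's theorem gives a fixed point, which proves the claim in this case. For $\tau>\tau_1$, follow $\theta=\theta_{\cdot,s}(x)$ with zero control until time $t-\tau_1$, and then apply the first case.
\end{proof}

\section{Density bounds}\label{S3}

From now on $\omega$ is Dini. The constant $\lambda$ may increase a fixed finite number of times, and $\cK$ stands for $\cK_\lambda$ with $\lambda$ large enough. Put $L_r=\frac12\tr(a(r,\cdot)\nabla_1^2)+F(r,\cdot)\cdot\nabla$. A derivative $D=\nabla_{j_1}\cdots\nabla_{j_m}$ has weight $|D|=\sum_l(2j_l-1)$.

\subsection{The frozen densities}

For an integral curve $\theta$, let
\[
\wt L^\theta_r=\tfrac12\tr\big(a(r,\theta_r)\nabla_1^2\big)+\big(F(r,\theta_r)+\A(r,\theta_r)(x-\theta_r)\big)\cdot\nabla,
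\]
and let $R$ be the resolvent of $\A(r,\theta_r)$. The transition density $\wt p^{\,\theta}(s,x;t,\cdot)$ of $\wt L^\theta$ is Gaussian, with mean and covariance
\[
\mu_t=\theta_t+R_{t,s}(x-\theta_s),\qquad K=\int_s^tR_{t,r}Ba(r,\theta_r)B^*R_{t,r}^*\,dr .
\]
By scaling and Lemma \ref{gram}, the matrices $\T_\tau^{-1}R_{t,s}\T_\tau$ and $\T_\tau^{-1}K\T_\tau^{-1}$ are bounded and have bounded inverses. Hence, for derivatives $D$ in $x$,
\begin{equation}\label{g1}
|D\wt p^{\,\theta}|\le C_D\tau^{-\frac{Q+|D|}2}e^{-|y-\mu_t|_\tau^2/C},\qquad\wt p^{\,\theta}\ge C^{-1}\tau^{-\frac Q2}e^{-C|y-\mu_t|_\tau^2}.
\end{equation}
Let $\wt p_0(s,x;t,y)$ correspond to $\theta=\theta_{\cdot,s}(x)$, and $\wt p_1(s,x;t,y)$ to $\theta=\theta_{\cdot,t}(y)$. The vector $y-\mu_t$ equals $y-\theta_{t,s}(x)$ in the first case and $R_{t,s}(\theta_{s,t}(y)-x)$ in the second. By Lemma \ref{flow},
\begin{equation}\label{g2}
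\hp_{1/\lambda}\lesssim\wt p_0,\ \wt p_1\lesssim\hp_\lambda,\qquad|D\wt p_1|\le C_D\tau^{-|D|/2}\hp_\lambda .
\end{equation}
Thus $\wt p_1$ satisfies \eqref{Hol} for $k=0,1$ and $\eta\in(0,1]$. To see this, use the mean value theorem if $|x-x'|_\bd\le\sqrt\tau$, and the triangle inequality otherwise.

\begin{lemma}[Sensitivity to the freezing curve]\label{sens}
We have $|\wt p_1-\wt p_0|\lesssim\sqrt{\omega_\tau}\,\hp_\lambda$. If $|x-\theta_s|_\tau\le M$, then also $|\wt p^{\,\theta}-\wt p_0|\le C_M\sqrt{\omega_\tau}\,\hp_\lambda$.
\end{lemma}

\begin{proof}
Let $\phi=\theta_{\cdot,s}(x)$ and $\varrho=1+|x-\theta_s|_\tau$. By \eqref{f1}, $|\phi_r-\theta_r|_\tau\lesssim\varrho$ on $[s,t]$. We have $\phi_s=\mu_s$ and
\[
\tfrac d{dr}(\phi_r-\mu_r)=\A(r,\theta_r)(\phi_r-\mu_r)+\cR(r,\phi_r,\theta_r).
\]
So \eqref{c3} gives $|\phi_t-\mu_t|_\tau\lesssim\omega_\tau\varrho^2$. By \eqref{c1}, the rescaled covariances of $\wt p^{\,\theta}$ and $\wt p_0$ differ by $O(\omega_\tau\varrho)$. A uniformly non-degenerate Gaussian density is a Lipschitz function of its mean and covariance. Therefore $|\wt p^{\,\theta}-\wt p_0|\lesssim\tau^{-Q/2}\omega_\tau\varrho^2$.

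In both cases of the lemma, the two kernels are also bounded by a multiple of $\hp_\lambda$. Take the geometric mean of these two bounds. For $\wt p_1$, use $\varrho\lesssim1+\rho$.
\end{proof}

\subsection{The parametrix series}

We write $(k\otimes k')(s,x;t,y)=\int_s^t\int k(s,x;r,z)k'(r,z;t,y)\,dz\,dr$. With $\theta=\theta_{\cdot,t}(y)$, put
\[
H(s,x;t,y)=(L_s-\wt L_s^\theta)\wt p_1=\tfrac12\tr\big[(a(s,x)-a(s,\theta_s))\nabla_1^2\wt p_1\big]+\cR(s,x,\theta_s)\cdot\nabla\wt p_1 .
\]
Define successively
\[
\cH=\sum_{m\ge1}H^{\otimes m},\quad q=\wt p_1+\wt p_1\otimes\cH,\quad G=b\cdot\nabla_1q,\quad\cG=\sum_{m\ge1}G^{\otimes m},\quad p=q+q\otimes\cG .
\]
In $G$ the factor $b$ is evaluated at the starting point $(s,x)$.

\begin{proposition}\label{series}
There is $\tau_0>0$ such that these series converge absolutely for $\tau\le\tau_0$. The kernels $q$ and $p$ satisfy the upper bound in (i), and (ii) and (iii), of Theorem \ref{T1}. Moreover,
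\begin{gather}
|p-\wt p_1|\lesssim\big(\Omega(\sqrt\tau)+\cK(\tau)\big)\hp_\lambda,\label{close}\\
p=\wt p_1+p\otimes H_b,\qquad H_b:=H+b\cdot\nabla_1\wt p_1 .\label{duh}
\end{gather}
\end{proposition}

\begin{proof}
Let $\varpi(\tau)=\omega_\tau/\tau$. This function is nonincreasing, $\varpi(\tau/m)\le m\varpi(\tau)$, and $\int_0^\tau\varpi=2\Omega(\sqrt\tau)$. By \eqref{c1}, \eqref{c3} and \eqref{g2}, $|H|\lesssim\varpi(\tau)\hp_\lambda$. Apply \eqref{ch1}, and split the time integral according to the longest of the $m$ intervals:
\[
|H^{\otimes m}|\le C^m\varpi^{*m}(\tau)\,\hp_{\lambda'}\le C^mm^2\big(2\Omega(\sqrt\tau)\big)^{m-1}\varpi(\tau)\,\hp_{\lambda'} .
\]
For small $\tau_0$ it follows that $|\cH|\lesssim\varpi(\tau)\hp_\lambda$. Splitting at the midpoint gives
\[
\int_s^t(r-s)^{-\beta}\varpi(t-r)\,dr\le C_\beta\tau^{-\beta}\Omega(\sqrt\tau),\qquad0\le\beta<1 .
\]
Use this with \eqref{ch1} and the estimates on $\wt p_1$. The values $\beta=0,\frac12,\frac{k+\eta}2$ yield, respectively, $|q-\wt p_1|\lesssim\Omega(\sqrt\tau)\hp_\lambda$, $|\nabla_1q|\lesssim\tau^{-1/2}\hp_\lambda$, and \eqref{Hol} for $q$ when $k+\eta<2$.

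Next, \eqref{ch2} with $\beta=\frac12$ gives $|\cG(s,x;t,y)|\lesssim|b(s,x)|\tau^{-1/2}\hp_\lambda$, after decreasing $\tau_0$. Then \eqref{ch2} with $m=1$ gives \eqref{close}, the gradient bound, and \eqref{Hol} with $k=0$ for $p$. If $b$ is bounded, the case $k=1$ follows from \eqref{ch1} and $\int_s^t(r-s)^{-(1+\eta)/2}(t-r)^{-1/2}dr\le C_\eta\tau^{-\eta/2}$.

Differentiation under the integrals is legitimate, and the gradients are continuous in $x$. Indeed, dominated convergence applies for $r\ge s+\eps$. The times $r\in[s,s+\eps]$ contribute $O(\sqrt\eps+\cK(\eps))$ to the gradients, uniformly in $x$ for fixed $\tau$.

Finally, $q=\wt p_1+q\otimes H$, $p=q+p\otimes G$ and $G=b\cdot\nabla_1\wt p_1+G\otimes H$. Combining these identities gives \eqref{duh}.
\end{proof}

\subsection{Identification of the density and weak well-posedness}

\begin{proposition}\label{wp}
Equation \eqref{SDE} is weakly well posed. After decreasing $\tau_0$, its transition density for $\tau\le\tau_0$ is $p$, and $p$ is continuous in $(x,y)$.
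\end{proposition}

\begin{proof}
\emph{Step 1: occupation measures.} Let $X$ be any weak solution starting from $(s,x)$, and let $t-s\le\tau_0$. Put $\zeta=t\wedge\inf\{r:\int_s^r|b(r',X_{r'})|\,dr'\ge M\}$. For $t'\in(s+\eps,t]$ and $\zeta'=\zeta\wedge(t'-\eps)$, It\^o's formula gives
\begin{equation}\label{ito}
\E\,\wt p_1(\zeta',X_{\zeta'};t',y)=\wt p_1(s,x;t',y)+\E\int_s^{\zeta'}H_b(r,X_r;t',y)\,dr .
\end{equation}
For a kernel $k$ write $[k]g(r,z)=\int_r^t\int k(r,z;t',y)g(t',y)\,dy\,dt'$. Integrate \eqref{ito} against $g(t',y)\,dy\,dt'$, with $g$ bounded and continuous. Split the left side according to whether $t'-\eps\le\zeta$. By Lemma \ref{sens},
\[
\int\wt p_1(t'-\eps,X_{t'-\eps};t',y)g(t',y)\,dy\longrightarrow g(t',X_{t'})\qquad(\eps\to0),
\]
boundedly. Dominated convergence then gives
\[
\E\int_s^\zeta g(r,X_r)\,dr+\E\,[\wt p_1]g(\zeta,X_\zeta)=[\wt p_1]g(s,x)+\E\int_s^\zeta[H_b]g(r,X_r)\,dr .
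\]
Each term is the integral of $g$ against a finite signed measure, so the identity holds for all bounded Borel $g$. Replacing $g$ by $g+[\cH]g$, we obtain
\begin{equation}\label{occ}
\E\int_s^\zeta g(r,X_r)\,dr+\E\,[q]g(\zeta,X_\zeta)=[q]g(s,x)+\E\int_s^\zeta[G]g(r,X_r)\,dr .
\end{equation}

If $|g|\le1+|b|$ and $\tau_0$ is small, then $|[q]g|\le C$ and $|[G]g|\le C(\sqrt\tau+\cK(\tau))|b|\le\frac12|b|$. Take $g=(1+|b|)\wedge M'$ and let $M'\to\infty$. Since $\E\int_s^\zeta|b|$ is finite, we get $\E\int_s^\zeta|b|\le4C$. Letting $M\to\infty$ shows that $\E\int_s^t|b|<\infty$.

Hence \eqref{occ} holds with $\zeta=t$ for all $g$ dominated by a multiple of $1+|b|$. In that case its second term vanishes. Iterating gives
\begin{equation}\label{occ2}
\E\int_s^tg(r,X_r)\,dr=[p]g(s,x).
\end{equation}

\emph{Step 2: marginals.} Take $t'=t$ in \eqref{ito} and let $M\to\infty$. By \eqref{occ2} and \eqref{duh}, for $\eps\le\tau/2$,
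\begin{equation}\label{appr}
\begin{aligned}
\big|p(s,x;t,y)-\E\,\wt p_1(t-\eps,X_{t-\eps};t,y)\big|&=\Big|\int_{t-\eps}^t\!\int p(s,x;r,z)H_b(r,z;t,y)\,dz\,dr\Big|\\
&\lesssim\tau^{-Q/2}\big(\Omega(\sqrt\eps)+\cK(\eps)\big).
\end{aligned}
\end{equation}
Integrate against $f\in C_c(\R^N)$ and let $\eps\to0$. This shows that $X_t$ has density $p(s,x;t,\cdot)$. Regular conditional laws of a weak solution are again weak solutions. Uniqueness in law and the Markov property on $[s,T]$ therefore follow as in \cite[Section 6.2]{SV}.

\emph{Step 3: continuity.} Suppose that solutions exist from every starting point. By Step 2, Lemma \ref{sens} and \eqref{mass}, replacing $\wt p_1$ by $\wt p_0$ in \eqref{appr} costs $O(\tau^{-Q/2}\sqrt{\omega_\eps})$. For fixed $\eps$, the function $y\mapsto\E\,\wt p_0(t-\eps,X_{t-\eps};t,y)$ is Lipschitz, uniformly in $x$. So $p$ is uniformly continuous in $y$, uniformly in $x$. Together with \eqref{Hol} this gives joint continuity. The Chapman--Kolmogorov equation then holds at every point.

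\emph{Step 4: existence.} For $b=0$ the coefficients $a,F$ are continuous in space and have linear growth, so a weak solution exists \cite[Sections 6.1 and 10.2]{SV}. Girsanov's theorem extends this to bounded $b$.

In general, let $p^M$ be the kernel for $b^M=b\mathbf 1_{\{|b|\le M\}}$. All previous bounds are uniform in $M$, and $p^M\to p$ pointwise by dominated convergence in the series. Dominated convergence also shows that, for $\tau\le\tau_0$, $p$ is a probability density in $y$, satisfies the Chapman--Kolmogorov equation, and obeys
\[
\int p(s,x;t,y)f(y)\,dy=f(x)+\int_s^t\!\int p(s,x;r,z)(L_r+b\cdot\nabla_1)f(z)\,dz\,dr,\qquad f\in C_c^\infty .
\]
By the Gaussian upper bound, the associated Markov process satisfies $\E|X_{r'}-X_r|^4\le C_x|r'-r|^2$ and $\E\int|b|<\infty$. Its continuous version solves the martingale problem, and hence gives a weak solution on an interval of length $\tau_0$. Concatenation gives a solution on $[s,T]$.
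\end{proof}

For $\tau>\tau_0$, the density is the Chapman--Kolmogorov product of at most $1+T/\tau_0$ kernels over equal time steps. Derivatives and differences in $x$ fall on the first factor. So \eqref{ch1} extends the upper bound, (ii), (iii) and continuity to all $\tau\le T$.

\subsection{Derivation of the lower bound}

We use the chaining argument of \cite{DM,CMPZ}. By \eqref{g2} and \eqref{close}, for every $R$ there are $\tau_R,c_R>0$ such that
\begin{equation}\label{diag}
p(s,x;t,y)\ge c_R\tau^{-Q/2}\qquad\text{if }\tau\le\tau_R\text{ and }\rho(s,x;t,y)\le R .
\end{equation}
For general $(s,x;t,y)$, write $\rho=\rho(s,x;t,y)$ and take $\phi,\varphi$ from Proposition \ref{control}. For an integer $M\ge(1+\rho)^2$ put
\[
\delta=\tau/M,\qquad t_k=s+k\delta,\qquad\Sigma_k=\{z:|z-\phi_{t_k}|_\delta\le1\}.
\]
Then $\sqrt\delta\,\|\varphi\|_\infty\lesssim1$. For $z\in\Sigma_k$, apply \eqref{c3} and Gronwall's lemma to $|\phi_r-\theta_{r,t_k}(z)|_\delta$. This gives $\rho(t_k,z;t_{k+1},z')\le R$ for all $z'\in\Sigma_{k+1}$, where $R$ depends only on $\Theta_T$.

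Choose $M=\lceil(1+T/\tau_R)(1+\rho)^2\rceil$, so that $\delta\le\tau_R$. Since $|\Sigma_k|=c\,\delta^{Q/2}$, the Chapman--Kolmogorov equation and \eqref{diag} give
\[
p(s,x;t,y)\ge(c_R\delta^{-Q/2})^M(c\,\delta^{Q/2})^{M-1}\ge\tau^{-Q/2}e^{-C(1+\rho^2)} .
\]
This completes the proof of Theorem \ref{T1}.\qed

\section{Gradient bounds}\label{S4}

In this section $b=0$, $P_{s,t}f(x)=\int p(s,x;t,y)f(y)\,dy$, and $\|\cdot\|$ is the supremum norm. We first prove bounds for the semigroup, and then restore the Gaussian factor.

\subsection{Second derivatives in the non-degenerate direction}

\begin{proposition}\label{second}
There is $\tau_2\in(0,1]$ such that, for $\tau\le\tau_2$ and bounded Borel $f,g$, the derivative $\nabla_1^2P_{s,t}f$ exists and is continuous, and
\begin{gather}
\|\nabla_1^2P_{s,t}f\|\lesssim\tau^{-1}\|f\|,\label{s1}\\
\Big\|\delta_h\int_s^tP_{s,r}g(r,\cdot)\,dr\Big\|\lesssim|h|_\bd^2\,\|g\|\qquad\text{whenever }h_1=0.\label{s2}
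\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: decomposition.} Let $\|f\|\le1$ and $u(r)=P_{r,t}f$. Fix $x$, let $\theta=\theta_{\cdot,s}(x)$, and let $\wt P$ be the semigroup of $\wt L=\wt L^\theta$. For $\vartheta\in(0,\frac1{16}]$ to be chosen, set
\[
\ell_k=\vartheta^k\sqrt\tau,\qquad s_k=s+\ell_k^2,\qquad w_k(r,z)=1+|z-\theta_r|_{\ell_k^2}.
\]
Until $\vartheta$ is fixed, constants written $C$ do not depend on it. By \eqref{f2}, the Gaussian upper bound and \eqref{g1}, for $0\le\nu\le6$,
\begin{equation}\label{wt}
P_{r,r'}w_m^\nu(r',\cdot)+\wt P_{r,r'}w_m^\nu(r',\cdot)\le Cw_m^\nu(r,\cdot),\qquad s\le r\le r'\le s_m .
\end{equation}
Define $g_0=f$, $g_{k+1}=(P-\wt P)_{s_{k+1},s_k}u(s_k)$ and $v_m(r)=\wt P_{r,s_m}g_m$. By induction,
\[
u(s_k)=\sum_{m\le k}v_m(s_k).
\]
The numbers $\alpha_m=\ell_m^{-2}\|g_m/w_m^3(s_m,\cdot)\|$ are finite, and $\alpha_0\le1/\tau$. By \eqref{wt}, $|v_m(r)|\le C\alpha_m\ell_m^2w_m^3$ for $r\in[s,s_m]$. By \eqref{g1}, for derivatives of order at most three,
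\begin{equation}\label{vm}
|Dv_m(r)|\le C\alpha_m\ell_m^{2-|D|}w_m^3,\qquad r\in[s,s_{m+1}].
\end{equation}

\emph{Step 2: the recursion.} Let $m\le k$, $r\in[s,s_{k+1}]$ and $J_m=|(P-\wt P)_{r,s_k}v_m(s_k)(z)|$. In the bounds on $J_m$, weights are evaluated at $(r,z)$. There are three cases.

If $w_m\ge2$, then $w_m\le2\vartheta^{k+1-m}w_{k+1}$. So \eqref{wt} gives
\[
J_m\le C\alpha_m\ell_m^2w_m^3\le C\vartheta^{k+1-m}\alpha_m\ell_{k+1}^2w_{k+1}^3 .
\]

If $w_m<2$ and $m<k$, It\^o's formula gives $J_m=|\int_r^{s_k}P_{r,r'}(L-\wt L)v_m(r')(z)\,dr'|$. Use Lemma \ref{coef} at the time scale $\ell_k^2$. The increments of $a$ and $F_1$ from $\theta$ are at most $C\omega(\ell_k)w_k$. For $i\ge2$, $|\cR_i|\le C\ell_k^{2i-3}\omega(\ell_k)w_k^2$. Since $\ell_k\le\ell_m\le1$, \eqref{vm} yields
\[
|(L-\wt L)v_m|\le C\omega(\ell_k)\alpha_mw_k^2w_m^3 .
\]
By the Cauchy--Schwarz inequality and \eqref{wt}, $J_m\le C\omega(\ell_k)\alpha_m\ell_k^2w_{k+1}^2$.

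If $w_m<2$ and $m=k$, then $s_k-r\in[\ell_k^2/2,\ell_k^2]$. By \eqref{close} and Lemma \ref{sens}, $|p-\wt p^{\,\theta}|\le C\eps_\tau\hp_\lambda$ at $(r,z;s_k,\cdot)$, where $\eps_\tau=\Omega(\sqrt\tau)+\sqrt{\omega_\tau}$. Hence $J_k\le C\eps_\tau\alpha_k\ell_k^2$.

Put $E_k=\sum_{m\le k}\vartheta^{k-m}\alpha_m$. Summing over $m$ gives, for $r\in[s,s_{k+1}]$,
\begin{equation}\label{rec}
|(P-\wt P)_{r,s_k}u(s_k)|\le\ell_{k+1}^2w_{k+1}^3\Big[(C\vartheta+C_\vartheta\eps_\tau)E_k+C_\vartheta\,\omega(\ell_k)\sum_{m\le k}E_m\Big].
\end{equation}
Taking $r=s_{k+1}$ shows that $\alpha_{k+1}$ is at most the bracket. Also $E_{k+1}=\vartheta E_k+\alpha_{k+1}$. Fix $\vartheta$ so that $(C+1)\vartheta\le\sqrt\vartheta/2$. Then choose $\tau_2$ so that $C_\vartheta\eps_\tau\le\sqrt\vartheta/2$ and $C_\vartheta\sum_k\omega(\ell_k)\le1/4$ for $\tau\le\tau_2$. We obtain
\[
E_{k+1}\le\sqrt\vartheta\,E_k+C_\vartheta\,\omega(\ell_k)\sum_{m\le k}E_m .
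\]
Summing over finitely many $k$ and passing to the limit gives $\sum_kE_k\le2E_0\le2/\tau$. Insert this in the recursion, iterate, and split the resulting sum at $m=k/2$:
\[
E_k\lesssim\frac1\tau\Big(\vartheta^{k/2}+\sum_{m<k}\vartheta^{(k-m)/2}\omega(\ell_m)\Big)\lesssim\frac{e_k}\tau,\qquad e_k:=\vartheta^{k/4}+\omega(\vartheta^{k/2}\sqrt\tau).
\]
The sequence $e_k$ is summable and does not depend on $x$.

\emph{Step 3: conclusion.} Let $|h|_\bd\le\ell_k$. By \eqref{rec} with $r=s$,
\[
u(s,x+h)=\sum_{m\le k}v_m(s,x+h)+O(\ell_k^2e_k/\tau).
\]
By \eqref{vm}, $v_m(s,x+h)$ differs from its second order Taylor polynomial in $h_1$ at $x$ by $O(\alpha_m\ell_k^3/\ell_m)$. These errors add up to $O(\ell_k^2E_k)$. Hence, for a vector $V_k$ independent of $h$,
\begin{equation}\label{exp}
u(s,x+h)-u(s,x)=V_k\cdot h_1+\tfrac12\langle\Gamma_kh_1,h_1\rangle+O(\ell_k^2e_k/\tau),\qquad\Gamma_k=\sum_{m\le k}\nabla_1^2v_m(s,x).
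\end{equation}
The matrices $\Gamma_k$ are $O(1/\tau)$ and converge uniformly in $x$. So the second difference quotients of $u(s,\cdot)$ in $x_1$ converge uniformly. Their limit is continuous and equals $\nabla_1^2u$. This proves \eqref{s1}.

If $h_1=0$ and $\ell=|h|_\bd\le\sqrt\tau$, choose $k$ with $\ell_{k+1}<\ell\le\ell_k$. Then \eqref{exp} gives
\[
\|\delta_hP_{s,t}f\|\lesssim\frac{\ell^2}\tau\Big[(\ell/\sqrt\tau)^{1/4}+\omega(\ell^{1/2}\tau^{1/4})\Big].
\]
The integral of the right side over $\tau\in[\ell^2,1]$ is at most $(8+4\Omega(1))\ell^2$. For $\tau\le\ell^2$ use the bound $2$. This proves \eqref{s2}.
\end{proof}

\subsection{Gradient bounds in the degenerate directions}

\begin{proposition}\label{degen}
Assume also {\bf(G$^\omega$)}. For $\tau\le\tau_2$, $2\le j\le n$ and bounded Borel $f$, the derivative $\nabla_jP_{s,t}f$ exists and is continuous, and $\|\nabla_jP_{s,t}f\|\lesssim\tau^{1/2-j}\|f\|$.
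\end{proposition}

\begin{proof}
\emph{Step 1: smooth coefficients.} Mollify $a$ and $F$ in space, and take $\sigma=a^{1/2}$. All assumptions are preserved uniformly, because the $\cE_i$ are convex. Let $f\in C_b^\infty$ with $\|f\|\le1$. Then $u(r)=P_{r,t}f$ has bounded spatial derivatives and solves $\partial_ru+L_ru=0$ for almost every $r$. In particular,
\[
\cN=\max_{2\le j\le n}\ \sup_{0<t-r\le\tau_2}(t-r)^{j-\frac12}\|\nabla_ju(r)\|<\infty .
\]
Let $h$ lie in block $j\ge2$, with $\ell=|h|_\bd=\eps\sqrt\tau$ and $\eps\le1$. Thus $|h|=\ell^{2j-1}$. We have $(\partial_r+L_r)\delta_hu=-g_h$, where
\[
g_h(r,z)=\tfrac12\tr\big(\delta_ha(r,z)\nabla_1^2u(r,z+h)\big)+\delta_hF(r,z)\cdot\nabla u(r,z+h).
\]
Here $\delta_hF_i=0$ for $i>j+1$, and $|\delta_hF_{j+1}|\lesssim|h|$ if $j<n$. Let $s'=(s+t)/2$. By {\bf(G$^\omega$)}, \eqref{s1} and Theorem \ref{T1}(ii),
\[
\|g_h(r)\|\lesssim\ell^{2j-3}\omega(\ell)(1+\cN)\tau^{\frac12-j}+|h|\,\cN\tau^{-\frac12-j},\qquad r\in[s,s'].
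\]
Apply $\delta_h$ to the identity
\[
\delta_hu(s)=P_{s,s'}\delta_hu(s')+\int_s^{s'}P_{s,r}g_h(r)\,dr .
\]
By \eqref{Hol} with $k=0$ and $\eta=1$, the first term contributes at most $C\eps|h|\,\cN\tau^{1/2-j}$. By \eqref{s2}, the second contributes at most $C\ell^2\sup_r\|g_h(r)\|$. Since $\ell\le\eps\le\omega(\eps)$, we conclude that
\begin{equation}\label{dd}
\|\delta_h^2u(s)\|\lesssim(1+\cN)\,|h|\,\tau^{\frac12-j}\omega(\eps).
\end{equation}

Now use the identity behind Marchaud's inequality,
\begin{equation}\label{march}
2^k\delta_{2^{-k}h}u=\delta_hu-\sum_{m=1}^k2^{m-1}\delta^2_{2^{-m}h}u .
\end{equation}
Since $\sum_m\omega(2^{-m/(2j-1)}\eps)\lesssim\Omega(\eps)$, letting $k\to\infty$ gives
\[
\|h\cdot\nabla u(s)\|\le2+C(1+\cN)|h|\tau^{\frac12-j}\Omega(\eps).
\]
Therefore $\cN\le2\eps^{1-2n}+C(1+\cN)\Omega(\eps)$. Choosing $\eps$ small gives $\cN\lesssim1$, uniformly in the mollification.

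\emph{Step 2: passage to the limit.} The laws of the mollified equations are tight, and their coefficients converge uniformly. Every limit point solves the original martingale problem. By uniqueness, the laws converge.

Hence \eqref{dd} holds for the original semigroup, with $1+\cN$ replaced by a constant. This is a bound on the total variation of a signed measure, so it extends to all Borel $f$ with $\|f\|\le1$. The right side of \eqref{march} then converges uniformly as $k\to\infty$. Its limit is continuous and equals the distributional derivative $h\cdot\nabla u(s)$, which is therefore classical. Taking $\eps=1$ gives the stated bound.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Let $D=\nabla_1^2$ in case (i), and $D=\nabla_j$ in case (ii). We have shown that
\begin{equation}\label{sup}
\|DP_{s,r}f\|\lesssim(r-s)^{-|D|/2}\|f\|,\qquad r-s\le\tau_2 .
\end{equation}
Fix $(s,x;t,y)$ and let $\psi$ be as in Lemma \ref{flow}. Put
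\[
r_k=s+2^{-k}\big(\tfrac\tau2\wedge\tau_2\big),\qquad f_0=p(r_0,\cdot;t,y),\qquad\Lambda=\tfrac14\psi(t,y)\asymp1+\rho(s,x;t,y).
\]
Then $p(s,\cdot;t,y)=P_{s,r_0}f_0$ and $\|f_0\|\lesssim\tau^{-Q/2}$. This gives the existence and continuity of $Dp$. It also gives the required bound when $\Lambda\le2$.

Suppose that $\Lambda>2$. Set $\Lambda_k=(2+2^{-k/4})\Lambda$ and define
\[
g_k=f_k\mathbf 1_{\{\psi(r_k,\cdot)\le\Lambda_k\}},\qquad f_{k+1}=P_{r_{k+1},r_k}(f_k-g_k).
\]
Then $0\le f_k\le\|f_0\|$, and
\[
p(s,\cdot;t,y)=\sum_{m\le k}P_{s,r_m}g_m+P_{s,r_k}(f_k-g_k).
\]
We use \eqref{f2} three times.
\begin{itemize}
\item If $\psi(r_0,z)\le\Lambda_0$, then $\rho(r_0,z;t,y)\ge\Lambda$.
\item If $\psi(r_{k+1},z)\le\Lambda_{k+1}$ and $\psi(r_k,z')>\Lambda_k$, then $\rho(r_{k+1},z;r_k,z')\ge c\,2^{k/4}\Lambda$.
\item If $\psi(s,x')<\Lambda$ and $\psi(r_k,z')>\Lambda_k$, then $\rho(s,x';r_k,z')\ge2^{k/2}\Lambda$.
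\end{itemize}
By the Gaussian upper bound, the first two facts give $\|g_k\|\lesssim\tau^{-Q/2}\exp(-c\,2^{k/2}\Lambda^2)$. The third shows that $P_{s,r_k}(f_k-g_k)\to0$ uniformly on $\{\psi(s,\cdot)<\Lambda\}$, which is a neighbourhood of $x$.

By \eqref{sup}, the series $\sum_kDP_{s,r_k}g_k$ converges uniformly. Thus
\[
|Dp(s,x;t,y)|\lesssim\tau^{-\frac{Q+|D|}2}\sum_{k\ge0}2^{k|D|/2}e^{-c2^{k/2}\Lambda^2}\lesssim\tau^{-|D|/2}\hp_\lambda(s,x;t,y).\qed
\]

\section{Sharpness: proof of Theorem \ref{T3}}\label{S5}

Let $g$ be the odd function with
\[
g'(v)=\tfrac16\,|v|^{-\frac2{2j-1}}\,\omega\big(|v|^{\frac1{2j-1}}\big),\qquad v\ne0 .
\]
The derivative is positive and nonincreasing in $|v|$. Hence $|g(v+h)-g(v)|\le2\int_0^{|h|}g'$, which gives the stated modulus. Since $\omega$ is not Dini,
\begin{equation}\label{div}
\int_0^tg'(Kr^{j-\frac12})\,dr=\infty\qquad\text{for all }K\ge1,\ t>0 .
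\end{equation}

\medskip\noindent\textbf{Proof of (i) and (ii).}
The first $j$ components form a closed system, and Gaussian bounds pass to their marginal. So we may assume $j=n$. Once $W$ is given, the first $n-1$ components are explicit, and the last one solves a scalar ODE. By monotonicity of $g$, this ODE has forward uniqueness in case (i) and backward uniqueness in case (ii). In particular, case (i) is strongly well posed.

Let $E_\eps=[-\eps,\eps]^n$. Let $S_\eps=S_\eps(W)$ be the compact set of starting points from which some pathwise solution reaches $E_\eps$ at time $t$. Then $\mathbb P_x(X_t\in E_\eps)\le\mathbb P(x\in S_\eps)$ for every weak solution, with equality in case (i). By \eqref{mass}, the upper bound in case (i) would imply $\E|S_\eps|\le C|E_\eps|$. Likewise, the lower bound in case (ii) would imply $\E|S_\eps|\ge c|E_\eps|$. We show that both are false.

The map from the initial to the terminal values of the first $n-1$ components is an affine bijection which preserves volume. Fix these terminal values in $[-\eps,\eps]^{n-1}$, and put $Z_r=X^{n-1}_{t-r}$. Let $Y^\pm$ solve the backward equation
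\[
\dot Y=-Z+\iota\,g(Y),\qquad Y_0^\pm=\pm\eps,
\]
where $\iota=1$ in case (i) and $\iota=-1$ in case (ii). The corresponding fibre of $S_\eps$ contains $[Y_t^-,Y_t^+]$ in case (i), and is contained in it in case (ii).

Put $M_r=r^{-1/2}\sup_{r'\le r}|W_t-W_{t-r'}|$. Its law does not depend on $r$. On $[0,r]$ we have $|Z|\le C\eps+r^{n-3/2}M_r$. Also $|g(v)|\le C(r^{n-3/2}+|v|/r)$ for all $v$. Gronwall's lemma gives
\[
|Y_r^\pm|\le y_\eps(r):=C\eps+Cr^{n-\frac12}(1+M_r).
\]
Thus $g(Y_r^+)-g(Y_r^-)\ge g'(y_\eps(r))(Y_r^+-Y_r^-)$. With $I_\eps=\int_0^tg'(y_\eps(r))\,dr$, we obtain
\[
|S_\eps|\ge e^{I_\eps}|E_\eps|\quad\text{in case (i)},\qquad|S_\eps|\le e^{-I_\eps}|E_\eps|\quad\text{in case (ii)}.
\]
As $\eps\downarrow0$, $I_\eps$ increases to $I_0$. We claim that $I_0=\infty$ almost surely; the argument is that of Jeulin's lemma. Suppose that $\mathbb P(I_0\le m)=2\delta>0$, and choose $K$ with $\mathbb P(M_r>K)\le\delta$. Then
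\[
m\ge\E[I_0;\,I_0\le m]\ge\delta\int_0^tg'\big(C(1+K)r^{n-\frac12}\big)\,dr,
\]
which contradicts \eqref{div}. Hence $\E|S_\eps|/|E_\eps|$ tends to $\infty$ in case (i) and to $0$ in case (ii).

\medskip\noindent\textbf{Proof of (iii).}
Since $i<j$, condition {\bf(H$^{\omega'}_F$)} holds with a linear modulus $\omega'$, so Theorem \ref{T1} applies. Condition {\bf(G$^\omega$)} holds by the choice of $g$. If \eqref{grad} held for this $j$, then $x\mapsto\E_xX_t^i$ would be locally Lipschitz in $x_j$.

Replace $g$ by a mollification $g^\eps$, which is Lipschitz and nondecreasing. Drive the solutions from $he_j$, $h>0$, and from $0$ by the same Brownian motion, and call the latter $X$. Their difference $\Delta$ solves a linear system with nonnegative coefficients. So every component of $\Delta$ is nonnegative and nondecreasing, and $\Delta^j_r\ge h$. Consequently
\[
\Delta_t^i\ge\int_0^t\big[g^\eps(X_r^j+h)-g^\eps(X_r^j)\big]\,dr .
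\]
Take expectations and let $\eps\to0$. The laws converge as in Proposition \ref{degen}, and the moments are uniformly bounded. We obtain
\[
\frac{\E_{he_j}X_t^i-\E_0X_t^i}h\ge\int_0^t\E_0\,g'(|X_r^j|+h)\,dr .
\]
The zero path is an integral curve. By Theorem \ref{T1}(i) and Lemma \ref{flow}, there is $K\ge1$ with $\mathbb P_0(|X_r^j|\le Kr^{j-1/2})\ge\frac12$ for all $r\le t$. By \eqref{div} and monotone convergence, the right side tends to infinity as $h\downarrow0$. This is a contradiction.\qed

\end{document}
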